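\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\e{\varepsilon}
\def\d{\partial}
\def\U{{\mathcal U}^\e}
\def\V{{\tt V}^\e}
\def\F{\mathcal F}
\def\O{\mathcal O}
\def\E{\mathcal E}
\def\W{\mathcal W}
\def\Sch{\mathcal S}
\def\dd{\mathfrak d}
\def\mm{\mathfrak m}
\def\Op{\operatorname{Op}}
\def\ash{\operatorname{arcsinh}}
\def\Tend{\mathop{\longrightarrow}\limits_{\e\to0}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem*{rema*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical Schr\"odinger--Poisson system with harmonic potential]
{The critical semi-classical limit of the Schr\"odinger--Poisson system
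with harmonic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D Schr\"odinger--Poisson system with harmonic potential in the
scaling which is critical both for the propagation and for the focusing.
This case was left open by Carles, Mauser and Stimming. For generic Schwartz
data of arbitrary size, we give the asymptotics of the wave function in $L^2$
past any number of focuses. No scattering operator is involved: the phase
accumulated before a focus widens the focal spot from $\e$ to $\e\ln(1/\e)$,
and the crossing amounts to an explicit phase shift, with a term in
$\ln\ln(1/\e)$. For radial data, which are not generic, we identify the limit
of the density for all times, under an assumption which holds as soon as the
modulus has no flat piece.
\end{abstract}
\maketitle

\section{Introduction}

In the mean field description of a confined electron gas, the wave function
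moves in a harmonic trap and in the Coulomb potential of its own density.
As the scaled Planck constant $\e$ goes to zero, the trap concentrates the wave
near a point at the times $\pi/2+k\pi$, and the interaction competes with this
concentration. Carles, Mauser and Stimming \cite{CMS} studied this competition
for the equations
\begin{equation*}
i\e\d_tu^\e+\frac{\e^2}{2}\Delta u^\e=\frac{|x|^2}{2}u^\e
+\e^\alpha\left(|x|^{-\gamma}\ast|u^\e|^2\right)u^\e\quad;\quad
u^\e_{\mid t=0}=f\,,
\end{equation*}
with $f$ independent of $\e$. They found the following nonlinear effects at
leading order.
\begin{center}
\begin{tabular}{l|c|c}
 &$\alpha>\gamma$&$\alpha=\gamma$\\ \hline
$\alpha>1$&none&scattering operator at each focus\\ \hline
$\alpha=1$&slowly varying phase&open
\end{tabular}
\end{center}
\smallskip
The case which motivates \cite{CMS} is the open one, in dimension three.
It is the Schr\"odinger--Poisson system
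\begin{equation}\label{eq:sp}
i\e\d_tu^\e+\frac{\e^2}{2}\Delta u^\e=\frac{|x|^2}{2}u^\e
+\e\left(K\ast|u^\e|^2\right)u^\e\quad;\quad u^\e_{\mid t=0}=f\,,
\end{equation}
where $x\in\R^3$ and $K(x)=1/|x|$. It is the subject of this paper. We set
\begin{equation*}
\rho_0=|f|^2\,,\qquad V=K\ast\rho_0\,,\qquad L=\ln\frac1\e\,.
\end{equation*}

The description of a focus by a scattering operator is well established for
short range nonlinearities \cite{CaIHP,CL,CMS}. A long range version for the 1D
cubic equation, with a logarithmic correction of the initial phase, is due to
Carles \cite{CaCMP}. By analogy, \cite[\S6.1]{CMS} replaces $f$ with $fe^{iLV}$
and obtains formal asymptotics which involve the modified scattering operator
of the Coulomb Hartree equation. For that equation, modified wave operators are
constructed in \cite{GV,Na}, and modified scattering for small data is proved in
\cite{HN} and, with almost critical weights, in \cite{PX}. These results do not
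describe \eqref{eq:sp}, even for small $f$: the state which reaches the first
focus is close to $fe^{-iLV}$, and it is unbounded in the relevant norms.
For $\alpha<\gamma$, the accumulation of large phases before a focal point was
analyzed by Masaki \cite{Ma}, following Carles \cite{CaCascade}. That analysis
stops when the rays of the new phase cross. We know of no earlier description of
the solution of \eqref{eq:sp} past a focus.

In Section~\ref{sec:main}, we give such a description, for any number of focuses
and with no restriction on the size of $f$ (Theorem~\ref{theo:main}). We assume
that the eigenvalues of the Hessian of $V$ cross in the generic way. For
instance, after one focus we find, in $L^2$,
\begin{equation*}
u^\e(\pi,-x)=e^{-3i\pi/2}f(x)\exp\Big(-i\Big(2V(x)\ln\frac{4}{\e L}
+\Theta(x)+V_1(x)\Big)\Big)+o(1)\,,
\end{equation*}
where $\Theta$ and $V_1$ are explicit real functions. The mechanism is as
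follows. Because of the phase $LV$, the rays miss one another by a distance of
order $\e L$ instead of $\e$. Their collisions are then grazing, and $\Theta$
comes from the sum of the corresponding Coulomb phases. Each ray is also
deflected by $\O(1/L)$. This deflection is invisible in the limit density, but
the subsequent propagation multiplies its effect by $L$, and this produces
$V_1$. The main difficulty is that the rays form caustics inside the focal spot,
through which the density must be followed with an accuracy $o(1/L)$.

Radial data do not satisfy our assumption. In Section~\ref{sec:radial}, we use
Wigner measures to show that their density has the same limit, under a weak
condition which allows Gaussians (Theorem~\ref{theo:radial}).

In Section~\ref{sec:discussion}, we prove that the assumption of
Theorem~\ref{theo:main} is generic, and we say which data are not covered.
Section~\ref{sec:cauchy} collects the facts we need on the Cauchy problem.

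\begin{nota}
The parameter $\e$ is small. We write $A\lesssim B$ if $A\le CB$ with $C$
independent of $\e$, and
$$A\preceq B\quad\text{if}\quad A\lesssim L^\eta B\ \text{ for every }\eta>0\,.$$
We set $D=-i\nabla$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$. The Fourier transform
$\F\phi=\widehat\phi$ is unitary. We fix a radial $\chi_0\in
C_c^\infty(\R^3;[0,1])$, equal to $1$ on the unit ball.
\end{nota}

\section{The Cauchy problem}\label{sec:cauchy}

Let $\Sigma=H^1\cap\F H^1$. For $f\in\Sigma$, \eqref{eq:sp} has a unique
solution $u^\e\in C(\R;\Sigma)$, whose mass and energy are conserved
\cite[\S2]{CMS}. In particular $\|xu^\e\|_2+\|\e\nabla u^\e\|_2\lesssim1$.
If $f\in\Sch(\R^3)$, the usual persistence of regularity gives $u^\e\in
C^\infty(\R;\Sch)$. Set
$$\U(t)=e^{-i\frac t{2\e}(-\e^2\Delta+|x|^2)}\,,\qquad a(t,y)=\U(-t)u^\e(t)\,.$$
We omit the index $\e$ on auxiliary functions. With the time variables
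$s=\e\tan t$ and $\tau=-1/s$, we have
\begin{equation}\label{eq:heis}
\U(-t)\,x\,\U(t)=\cos t\,(y+sD)=-\e\sin t\,(\tau y-D)\,.
\end{equation}
The focuses correspond to $\tau=0$. For $|t-k\pi|<\pi/2$, define the unitary
operator
$$\V(t)\phi(x)=\frac{e^{-3ik\pi/2}}{|\cos t|^{3/2}}\,
\phi\Big(\frac x{\cos t}\Big)e^{-i\frac{|x|^2}{2\e}\tan t}\,.$$

\begin{lem}
The functions $v=e^{is\Delta/2}a$ and $\psi=e^{i\tau\Delta/2}\F^{-1}a$ solve
\begin{align}
i\d_sv+\tfrac12\Delta v&=(\e^2+s^2)^{-1/2}(K\ast|v|^2)v\,,\label{eq:v}\\
i\d_\tau\psi+\tfrac12\Delta\psi&=\vartheta\,(K\ast|\psi|^2)\psi\,,\qquad
\vartheta=(1+\e^2\tau^2)^{-1/2}\,.\label{eq:psi}
\end{align}
Moreover $|v(s,y)|=|\tau|^{3/2}|\psi(\tau,\tau y)|$ and $u^\e(t)=\V(t)v(s)$.
\end{lem}
\begin{proof}
We have $i\d_ta=\U(-t)(K\ast|u^\e|^2)\U(t)a$. The functions $|u^\e|^2$, $|v|^2$
and $|\psi|^2$ are the spectral densities, in the state $a$, of $\U(-t)x\,\U(t)$,
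$y+sD$ and $\tau y-D$. These operators are proportional by \eqref{eq:heis}. It
remains to use the homogeneity of $K$, with $ds=\e\,dt/\cos^2t$ and
$d\tau=dt/(\e\sin^2t)$. The last identity is Mehler's formula.
\end{proof}

\begin{lem}
Let $f\in\Sch$, and let $m\ge1$ be an integer. Then
\begin{gather}
\Big|\frac d{d\tau}\||y|^ma\|_2^{\frac1{2m}}\Big|\lesssim\|\psi\|_4^2\,,\qquad
\Big|\frac d{d\tau}\|\nabla^ma\|_2^{\frac1{2m}}\Big|
\lesssim|\tau|^{1/2}\|\psi\|_4^2\,,\label{eq:tame1}\\
\Big|\frac d{ds}\|\nabla^mv\|_2\Big|\lesssim(\e^2+s^2)^{-1/2}
\|v\|^2_{L^2\cap L^\infty}\|\nabla^{m-1}v\|_2\,.\label{eq:tame2}
\end{gather}
\end{lem}
\begin{proof}
For $|\alpha|=m$ and $1/p_j+1/q_j=1/2$, we use the commutator estimate
$$\|[\d^\alpha,W]\phi\|_2\lesssim\|\nabla W\|_{p_1}\|\nabla^{m-1}\phi\|_{q_1}
+\|\nabla^mW\|_{p_2}\|\phi\|_{q_2}\,,$$
a standard consequence of the Gagliardo--Nirenberg inequalities. Let
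$W=K\ast|\phi|^2$. The Hardy--Littlewood--Sobolev inequality gives
$\|\nabla W\|_6\lesssim\|\phi\|_4^2$ and
$\|\nabla^mW\|_4\lesssim\|\phi\|_4\|\nabla^{m-1}\phi\|_3$. Hence
$$\|[\d^\alpha,W]\phi\|_2\lesssim\|\phi\|_4^2\,\|\phi\|_2^{\frac1{2m}}
\|\nabla^m\phi\|_2^{1-\frac1{2m}}\,.$$
Energy estimates for \eqref{eq:psi} and \eqref{eq:v} yield \eqref{eq:tame1},
since $\|v\|_4^2=|\tau|^{3/2}\|\psi\|_4^2$ and $ds/|s|=d\tau/|\tau|$. For
\eqref{eq:tame2}, use $\|\nabla W\|_\infty\lesssim\|\phi\|^2_{L^2\cap L^\infty}$
and $\|\nabla^mW\|_6\lesssim\|\phi\|_\infty\|\nabla^{m-1}\phi\|_2$.
\end{proof}

\section{Nonlinear propagation and widened focus}\label{sec:main}

For an orthonormal basis $(e_1,e_2,e_3)$, write $V_{ij}=\d_{e_i}\d_{e_j}V$. Define
$$\dd(y)=\min_{(e_1,e_2,e_3)}\Big(|V_{12}|+|V_{13}|+|V_{23}|+|V_{11}-V_{22}|
+\min\big(|V_{11}-V_{33}|,|\nabla V_{12}|\big)\Big)(y)\,.$$
Thus $\dd(y)>0$ means that $V''(y)$ has no triple eigenvalue, and that a double
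eigenvalue, if there is one, is a conical crossing. This is the generic
situation of von Neumann and Wigner \cite{vNW}. In this section we assume
\begin{equation}\tag{H}
f\in\Sch(\R^3)\,,\quad\text{and}\quad |f|\le C_N\,\dd^N\ \text{ for every }N\in\N\,.
\end{equation}
Then $\dd$ is Lipschitz, and $\dd\lesssim\langle y\rangle^{-3}$. Assumption (H)
holds if $f\in C_c^\infty$ and $\dd>0$ on $\operatorname{supp}f$. It also holds
if $f\in\Sch$ and $\dd\gtrsim\langle y\rangle^{-m}$ for some $m$, which is
generic by Proposition~\ref{prop:generic}.

Let $b(y,z)$ be the component of $\nabla V(y)-\nabla V(z)$ orthogonal to $y-z$.
We shall see that (H) implies
\begin{equation}\label{eq:finite}
\iint\frac{\rho_0(y)\rho_0(z)}{|y-z|\,|b(y,z)|}\,dy\,dz<\infty\,.
\end{equation}
Since $|b|\lesssim|y-z|$, we can therefore define, almost everywhere on $\{f\ne0\}$,
\begin{equation*}
\Theta(y)=2\int\frac{\rho_0(z)}{|y-z|}\ln\frac{|y-z|}{|b(y,z)|}\,dz\,,\qquad
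F(y)=2\int\frac{\rho_0(z)}{|y-z|}\,\frac{b(y,z)}{|b(y,z)|^2}\,dz\,.
\end{equation*}
We have $\rho_0F\in L^1$, and we set $V_1=-\sum_j\d_jK\ast(\rho_0F_j)\in
L^1_{\rm loc}$. Finally, for $|t-k\pi|<\pi/2$, let $l(t)=\ash(\tan t)$ and
\begin{equation*}
g_k^\e(t)=-l(t)V-\sum_{j=1}^k\left(2V\ln\frac4{(2j-1)\e L}+\Theta
+\frac{2(k-j)+1+l(t)/L}{2j-1}\,V_1\right).
\end{equation*}

\begin{theo}\label{theo:main}
Let $f$ satisfy {\rm(H)}, and let $k\ge0$ be an integer.\\
$(1)$ Between the focuses, with
$I_k^\e=\{|t-k\pi|<\pi/2,\ |\cos t|\ge\e L^{10}\}$,
$$\sup_{t\in I_k^\e}\left\|u^\e(t)-\V(t)\big(fe^{ig_k^\e(t)}\big)\right\|_{2}
\Tend0\,.$$
$(2)$ Uniformly for $t\in[0,k\pi]$, focuses included,
$$\big\|\,|\U(-t)u^\e(t)|-|f|\,\big\|_2=\O(L^{-1/30})\,.$$
$(3)$ At $t=\pi/2+k\pi$, the measure $(\e L)^3|u^\e(t,\e Lx)|^2dx$ converges
narrowly to the image of $\rho_0\,dy$ under the map $(-1)^{k+1}(2k+1)\nabla V$.
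\end{theo}

\begin{rema*}
The $L^2$ asymptotics in the remaining time layers are also explicit, see
\eqref{eq:layer}.
\end{rema*}
\begin{rema*}
The term $V_1$ cannot be dropped. Indeed, symmetrizing in $(y,z)$ gives
$\int V_1\rho_0=\int\rho_0F\cdot\nabla V=\int V\rho_0>0$ for $f\neq0$.
\end{rema*}

We set $T=L^{10}$. We use \eqref{eq:v} for $|s|\le1/T$ and \eqref{eq:psi} for
$|\tau|\le T$. The following properties are passed from each region to the next.

\begin{defin}
Let $\lambda\in\R$. A family of Schwartz functions $a$, indexed by $\e$, is
\textbf{of type $\lambda$} if $w=e^{i\lambda LV}a$ satisfies $\|w\|_2=\|f\|_2$ and
\begin{gather}
\|w\|_\infty+\|w\|_{H^1}\preceq1\,,\label{eq:T1}\\
\||y|^mw\|_2\preceq1\,,\quad\|w\|_{H^m}\preceq L^m\quad\text{for all }m\in\N\,,
\label{eq:T2}\\
\||w|-|f|\|_2\lesssim L^{-1/30}\,,\quad
\||w|^2-\rho_0\|_{\dot H^{-1}}\preceq L^{-1}\,.\label{eq:T3}
\end{gather}
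\end{defin}
Note that \eqref{eq:T2} holds for $w$ if and only if it holds for $a$. Splitting
at the frequency $L^{1+\eta}$, we see that any $\phi$ satisfying \eqref{eq:T2}
obeys
\begin{equation}\label{eq:bern}
\|\nabla^j\phi\|_\infty\lesssim L^{j(1+\eta)}\|\phi\|_\infty+1\qquad(\eta>0)\,.
\end{equation}

\subsection{Asymptotics between the focuses}

\begin{prop}\label{prop:outer}
Let $|s_0|\le1/T$, and assume that $a_0=a_{\mid s=s_0}$ is of type $\lambda$. Set
$V_{\rm in}=K\ast|a_0|^2$ and $\ell(s)=\ash(s/\e)-\ash(s_0/\e)$. Uniformly for
$s_0\le s\le1/T$,
\begin{equation}\label{eq:outer}
\|v-a\|_2+\|a-a_0e^{-i\ell(s)V_{\rm in}}\|_2\preceq L^{-5}\,.
\end{equation}
If $s_1\in[s_0,1/T]$ and $\ell(s_1)=\ell_0L+\O(\ln L)$ with $\ell_0$ fixed, then
$a_{\mid s=s_1}$ is of type $\lambda+\ell_0$.
\end{prop}
\begin{proof}
We have $\|v-a\|_{L^2\cap L^\infty}\lesssim|s|\|a\|_{H^4}$, so the inequality
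$\|v\|_\infty\le\|a_0\|_\infty+1$ is strict at $s_0$. So long as it holds,
\eqref{eq:tame2} and $\ell\lesssim L$ give $\|v\|_{H^m}\preceq L^m$, by induction
on $m$. Since $|\d_s|v||\le|\Delta v|$, we infer
$$\||v|-|a_0|\|_{L^2\cap L^\infty}\preceq L^4/T=L^{-6}\,.$$
These bounds therefore hold up to $s=1/T$, and
$\|K\ast|v|^2-V_{\rm in}\|_\infty\preceq L^{-6}$. We obtain \eqref{eq:outer} by
integrating
$$\d_s(e^{i\ell V_{\rm in}}v)=ie^{i\ell V_{\rm in}}
\big(\tfrac12\Delta v-\ell'(K\ast|v|^2-V_{\rm in})v\big)\,.$$

Property \eqref{eq:T3} follows from \eqref{eq:outer} and
$L^{6/5}\subset\dot H^{-1}$. The moments in \eqref{eq:T2} are controlled by
\eqref{eq:tame1}, since $\|\psi\|_4^2\preceq|\tau|^{-3/2}$ and $|\tau|\ge T$.
By \eqref{eq:bern}, $\|\nabla^jV_{\rm in}\|_\infty\preceq L^{j-1}$ for $j\ge1$.
So at $s=s_1$,
$$e^{i(\lambda+\ell_0)LV}a=e^{i\lambda LV}a_0\,
e^{-i\ell(V_{\rm in}-V)-i(\ell-\ell_0L)V}+r\,,$$
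with $\|r\|_2\preceq L^{-5}$ and $\|r\|_{H^4}\preceq L^4$, hence
$\|r\|_{H^2}\lesssim1$. Finally $\|\nabla(V_{\rm in}-V)\|_2\preceq L^{-1}$ by
\eqref{eq:T3}, and \eqref{eq:T1} follows.
\end{proof}

\subsection{Oscillatory integrals}

Fix $\lambda\ne0$, and set
$$S(\tau,y)=\tau\frac{|y|^2}2+\lambda LV(y)\,,\qquad
\E(\tau)w=\F^{-1}(e^{-iS(\tau)}w)\,,\qquad R=L+|\tau|\,.$$
Then $\psi=\E(\tau)w$ for $w=e^{i\lambda LV}a$. The rays $x=\nabla S(\tau,y)$
form caustics for $|\tau|\lesssim L$. We show that in $L^4_{\tau,x}$ these
caustics cost less than any power of $L$, even when $w$ is only controlled in
$H^1\cap L^\infty$.

We use the following form of the non-stationary phase lemma. Let $\Lambda\ge1$,
let $\phi$ be real with bounded derivatives of order $\ge2$, and let $A$ be
compactly supported with $|\d^\alpha A|\lesssim\Lambda^{|\alpha|/2}$. Then for all $N$,
\begin{equation}\label{eq:nonstat}
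\Big|\int e^{\pm i\Lambda\phi}A\Big|\lesssim\int_{\operatorname{supp}A}
(1+\Lambda^{1/2}|\nabla\phi|)^{-N}\,.
\end{equation}
Indeed, after a dilation by $\Lambda^{1/2}$, the total phase $\Phi$ has bounded
derivatives of order $\ge2$, and one integrates by parts with
$(1+|\nabla\Phi|^2)^{-1}(1-i\nabla\Phi\cdot\nabla)$.

The phases we need are the following functions of $\omega\in S^2$:
$$\phi_{Y,r}(\omega)=\frac{V(Y+r\omega)+V(Y-r\omega)-2V(Y)}{r^2}
=\int_{-1}^1(1-|\theta|)\,V''(Y+\theta r\omega)\omega\cdot\omega\,d\theta\,.$$
For $|r|\le1$, all their derivatives in $(Y,r,\omega)$ are bounded.

\begin{lem}\label{lem:sublevel}
Let $\delta>0$ be small, $\varrho=\delta^5$, and $\dd(Y_0)\ge\delta$. For
$0<r\le\varrho$ and $\beta>0$,
$$\int_{|Y-Y_0|\le\varrho}\big|\{\omega:|\nabla_\omega\phi_{Y,r}|\le\beta\}\big|^2dY
\le\delta^{-C}\beta^4\ln(2+1/\beta)\,,$$
where $C$ depends only on $V$.
\end{lem}
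\begin{proof}
We may assume $\beta\le\varrho$. At the cost of a power of $\delta$, we may
restrict $\omega$ to a cap of radius $\varrho$ which meets one of the sublevel
sets. Let $e_1$ be its center. Complete it to a basis such that, at $Y_0$,
$V_{23}=0$ and $|V_{22}-V_{11}|\le|V_{33}-V_{11}|$. Use the coordinates
$\omega=(\sqrt{1-p^2-q^2},p,q)$. At $r=p=q=0$, for every $Y$,
\begin{gather*}
\phi_p=2V_{12}\,,\quad\phi_q=-\phi_{ppq}=2V_{13}\,,\quad\phi_{pq}=2V_{23}\,,\\
\phi_{pp}=2(V_{22}-V_{11})\,,\quad\phi_{qq}=2(V_{33}-V_{11})\,.
\end{gather*}
Thus $|V_{12}|+|V_{13}|\lesssim\varrho$ at $Y_0$, and the definition of $\dd$
gives $|V_{33}-V_{11}|\ge\delta/3$ there. We can solve $\phi_q=0$ by
$q=q_*(Y,r,p)=\O(\varrho/\delta)$, with $\nabla_Yq_*=\O(1/\delta)$. Set
$G=\phi_p(Y,r,p,q_*)$. The sublevel set is contained in
$$\{|q-q_*|\lesssim\beta/\delta\,,\ |G|\lesssim\beta/\delta\}\,.$$
We have $G_p=\phi_{pp}-\phi_{pq}^2/\phi_{qq}$, and
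$\phi_{pq},\phi_{ppq}=\O(\varrho/\delta)$ at $q=q_*$. Hence, up to errors
$\O(\varrho/\delta^3)=\O(\delta^2)$,
$$G_p=2(V_{22}-V_{11})(Y_0),\quad\nabla_YG=2\nabla V_{12}(Y_0),\quad
\nabla_YG_p=2\nabla(V_{22}-V_{11})(Y_0).$$

If $|V_{22}-V_{11}|(Y_0)\ge\delta/4$, every sublevel set has measure
$\lesssim\delta^{-3}\beta^2$, and we are done. Otherwise, rotate $(e_1,e_2)$ by an
angle $\theta$. The first four terms in the definition of $\dd(Y_0)$ have a sum
at most $\delta/2$, so
$$\big|\cos2\theta\,\nabla V_{12}+\tfrac12\sin2\theta\,\nabla(V_{22}-V_{11})\big|(Y_0)
\ge\delta/2\quad\text{for all }\theta\,.$$
For $p\ne p'$, the differential of
$Y\mapsto\big(G(p),(G(p')-G(p))/(p'-p)\big)$ is therefore within $\O(\delta^2)$ of
a fixed matrix whose two singular values are $\gtrsim\delta$. The set of $Y$ such
that $|G(p)|+|G(p')|\lesssim\beta/\delta$ thus has measure at most
$\delta^{-C}\beta\min(1,\beta/|p-p'|)$. Integrate in $(p,p')$, and multiply by the
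factor $(\beta/\delta)^2$ which comes from $(q,q')$.
\end{proof}

Fix a small $\eta>0$ and put $\delta=L^{-\eta}$. In the expression $L^{C\eta}$,
the constant $C$ never depends on $\eta$. Choose $\zeta\in C^\infty(\R^3;[0,1])$
with $\zeta=1$ on $\{\dd\le\delta\}$, $\zeta=0$ on $\{\dd\ge2\delta\}$, and
$|\d^\alpha\zeta|\lesssim\delta^{-|\alpha|}$. Then $1-\zeta$ is supported in
$\{|y|\lesssim1/\delta\}$. By (H), $\|\zeta f\|_2=\O(L^{-N})$ for all $N$. Define
$$\|w\|_X=\|w\|_\infty+\|w\|_{H^1}+L^{1/2}\|\zeta w\|_2\,.$$

\begin{lem}\label{lem:L4}
For $w\in\Sch$ independent of $\tau$,
$$\big\|R^{1/2}\E(\tau)\big(\chi_0(\delta y)w\big)\big\|_{L^4([-T,T]\times\R^3)}
\lesssim L^{C\eta}\|w\|_X\,.$$
\end{lem}
\begin{proof}
Rename $\chi_0(\delta y)w$ as $w$, and assume $\|w\|_X\le1$. For $\Lambda\ge L$,
let $w_\Lambda$ be a mollification of $w$ at the scale $\Lambda^{-1/2}$, with a
compactly supported kernel. Then
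$$|\d^\alpha w_\Lambda|\lesssim\Lambda^{|\alpha|/2}\,,\qquad
\|w-w_\Lambda\|_2\lesssim\Lambda^{-1/2}\,.$$
For $\phi$ supported in $\{|y|\lesssim1/\delta\}$, the Strichartz and Sobolev
inequalities give
\begin{equation}\label{eq:str}
\|\E(\tau)\phi\|_{L^4(\R^4)}\lesssim\||y|^{1/4}\phi\|_2\lesssim L^\eta\|\phi\|_2\,.
\end{equation}

Let $C_1=1+2|\lambda|\|V''\|_\infty$. Suppose first that
$\Lambda\le|\tau|\le2\Lambda$ with $\Lambda\ge C_1L$. Then $\nabla S$ is a
diffeomorphism, with Jacobian $\gtrsim\Lambda^3$ in absolute value, and
\eqref{eq:nonstat} gives $\|\E(\tau)w_\Lambda\|_\infty\lesssim\Lambda^{-3/2}$. So
the $L^4$ norm of $\E w_\Lambda$ on this time region is $\O(\Lambda^{-1/2})$.
We apply \eqref{eq:str} to $w-w_\Lambda$, and sum over $\O(\ln L)$ dyadic values
of $\Lambda$.

For $|\tau|\le C_1L$, write $w=\zeta w+(1-\zeta)(w-w_L)+(1-\zeta)w_L$. The first
two terms are handled by \eqref{eq:str}. The last one is a sum of $L^{C\eta}$
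functions $A$ such that $|\d^\alpha A|\lesssim L^{|\alpha|/2}$, each supported in
a ball $B(Y_0,\varrho)$ as in Lemma~\ref{lem:sublevel}. Write $(\E A)^2$ as an
integral over the pairs $Y\pm r\omega$. Plancherel's formula in $(\tau,x)$ gives
the classical identity
\begin{gather*}
\|\E A\|^4_{L^4(\R^4)}=c\int_0^\varrho\int_{|Y-Y_0|\le\varrho}|I(Y,r)|^2\,dY\,r^3dr\,,\\
I(Y,r)=\int_{S^2}e^{-i\lambda Lr^2\phi_{Y,r}(\omega)}A(Y+r\omega)A(Y-r\omega)\,d\omega\,.
\end{gather*}
If $\Lambda=Lr^2\ge1$, then \eqref{eq:nonstat} in local charts yields
$$|I|\lesssim\sum_{j\ge0}2^{-3j}
\big|\{|\nabla_\omega\phi_{Y,r}|\le2^j\Lambda^{-1/2}\}\big|\,.$$
Hence $\int|I|^2dY\lesssim L^{C\eta}\Lambda^{-2}$ by Lemma~\ref{lem:sublevel}.
If $Lr^2\le1$, we use $|I|\lesssim1$. Therefore
$$\|\E A\|_{L^4}^4\lesssim L^{C\eta}\int_0^1\min\big(1,(Lr^2)^{-2}\big)r^3dr
\lesssim L^{C\eta-2}\ln L\,.\qedhere$$
\end{proof}

If $w=w(\tau)$ satisfies \eqref{eq:T2} uniformly, the contribution of
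$(1-\chi_0(\delta y))w$ to the same norm is $\O(L^{-N})$ for all $N$, by the
Hausdorff--Young inequality.

\smallskip
We now introduce the classical density. Let $\mu(\tau)$ be the image of
$\rho_0\,dy$ under $\nabla S(\tau)$. Let $\psi=\E(\tau)w$ with
$\|w\|_2=\|f\|_2$, and $\rho=|\psi|^2$. Since $|S''|\lesssim R$, we have, for
$0\le\theta\le1$,
\begin{multline}\label{eq:twopoint}
\big\|\overline{\widehat\psi}(\cdot+\theta\xi)\,\widehat\psi(\cdot-(1-\theta)\xi)
-e^{i\xi\cdot\nabla S}\rho_0\big\|_1+|\widehat\rho(\xi)-\widehat\mu(\xi)|\\
\lesssim R|\xi|^2+|\xi|\,\|\nabla w\|_2+\||w|-|f|\|_2\,.
\end{multline}
The bound for the second term follows from the first one by integration in $y$.
We denote by $\tilde\rho$ and $\tilde\mu$ the images of $\rho$ and $\mu$ under
$x\mapsto x/R$. We use the measure $d\mm=d\tau/R$, for which
$\mm([-T,T])\lesssim\ln L$.

\begin{lem}\label{lem:mu}
For every interval $I$, we have $\int_I\|\tilde\mu\|^2_{H^{-1/20}}d\mm\le C(1+\mm(I))$,
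with $C=C(f,\lambda)$. Moreover \eqref{eq:finite} holds.
\end{lem}
\begin{proof}
The measure $\tilde\mu$ depends only on $\sigma=\tau/L$, and
$d\mm=d\sigma/(1+|\sigma|)$. For $|\sigma|\ge C_1$, it has a uniformly bounded
density. Apply Lemma~\ref{lem:L4} and \eqref{eq:twopoint} to $w=f$. We get
$\int_{|\sigma|\le C_1}\|\tilde\rho\|_2^2\,d\sigma\preceq1$ and
$|\F(\tilde\rho-\tilde\mu)|\lesssim\langle\xi\rangle^2/L$, so
$$\int_{|\sigma|\le C_1}\int_{|\xi|\le L^{1/4}}|\F\tilde\mu|^2\,d\xi\,d\sigma\preceq1\,.$$
The integrand does not depend on $L$. Letting $L$ run through the powers of $2$
proves the first claim. Next,
$$\iint\frac{d\mu(x)\,d\mu(x')}{|x-x'|^{2}}=\frac c{R^{2}}\|\tilde\mu\|^2_{\dot H^{-1/2}}
\lesssim\frac{1+\|\tilde\mu\|^2_{H^{-1/20}}}{R^2}$$
is integrable in $\tau\in\R$. Its integral is $\pi/(|\lambda|L)$ times the left
hand side of \eqref{eq:finite}.
\end{proof}

\subsection{Crossing a focus}

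In this paragraph, $a$ is regarded as a function of $\tau$.

\begin{prop}\label{prop:inner}
Let $\lambda\ne0$, and assume that $a(-T)$ is of type $\lambda$. Then $a(\tau)$ is
of type $\lambda$, uniformly for $|\tau|\le T$. Moreover
\begin{gather}
\sup_{|\tau|\le T}\|a(\tau)-a(-T)e^{-i\Gamma(\tau)}\|_2\Tend0\,,\label{eq:layer}\\
L\,K\ast\big(|a(T)|^2-|a(-T)|^2\big)\Tend\frac{V_1}\lambda
\quad\text{in }L^1_{\rm loc}\,,\label{eq:deflection}
\end{gather}
where $\Gamma(\tau,y)=0$ if $f(y)=0$, and otherwise
$$\Gamma(\tau,y)=\int_{-T}^\tau\int
\frac{\rho_0(z)\,dz\,d\tau'}{|\nabla S(\tau',y)-\nabla S(\tau',z)|}\,.$$
\end{prop}

\begin{proof}
Let $w=e^{i\lambda LV}a$, $w_0=w(-T)$, $\rho=|\psi|^2$ and $W=K\ast\rho$. By
\eqref{eq:psi}, $i\d_\tau w=\vartheta\,\W w$, where $\W$ is the self-adjoint operator
$$\W w(y)=(2\pi)^{-3/2}\int\widehat W(\xi)\,e^{i(S(y)-S(y-\xi))}w(y-\xi)\,d\xi\,.$$
Here $\vartheta=1+\O(\e^2T^2)$.

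\smallskip\noindent
\emph{Step 1: estimates at fixed time.} For $M\ge1$, set
$W_\flat=\chi_0(RD/M)W$ and $W_\sharp=W-W_\flat$. Define $K_\flat$ and $K_\sharp$
in the same way. Let
$$\kappa(\tau)=R^{-1}\big(1+\|\tilde\rho\|_{\dot H^{-1/10}}\big)\,.$$
Since $\widehat W=4\pi|\xi|^{-2}\widehat\rho$, the Cauchy--Schwarz inequality gives
$\|\widehat W\|_1\lesssim\kappa$ and $\|\widehat W_\sharp\|_1\lesssim M^{-2/5}\kappa$.
For the low frequencies we use Taylor's formula and $|\widehat\rho|\lesssim1$.
For $p=2$ and $p=\infty$, we find $\|\W w\|_p\lesssim\kappa\|w\|_p$ and
\begin{equation}\label{eq:mult}
\|\W w-W_\flat(\tau,\nabla S)w\|_p\lesssim
\Big(\frac\kappa{M^{2/5}}+\frac{M^3}{R^2}\Big)\|w\|_p+\frac{M^2}{R^2}\|\nabla w\|_p\,.
\end{equation}
As $W_\flat$ is real, the right hand side also bounds $\|\d_\tau|w|\|_p$.

If $\nabla\beta(y)=\int e^{iz\cdot y}d\pi(z)$ for a finite vector measure $\pi$, then
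$$[\beta(D),W]\psi(x)=-i\int_0^1\!\!\int\psi(x+z)\,\nabla W(x+\theta z)\cdot d\pi(z)\,d\theta\,.$$
The mass of $|\pi|$ is $\O(R)$ for $\beta=\d_jS$, and $\O(L^{C\eta})$ for
$\beta=\zeta$. Also $\|[\nabla,\W]w\|_2=\|[\nabla S(D),W]\psi\|_2$. Hence
\begin{equation}\label{eq:comm}
\|[\nabla,\W]w\|_2+L^{1-C\eta}\|[\zeta,\W]w\|_2\lesssim
R\,\|\nabla W\|_5\|\psi\|_{10/3}=:P(\tau)\,.
\end{equation}
By the Sobolev and H\"older inequalities,
\begin{equation}\label{eq:sob}
\|\nabla W\|_5\lesssim R^{-7/5}\|\tilde\rho\|_{\dot H^{-1/10}}\,,\qquad
\|\psi\|_{10/3}\lesssim R^{-3/5}\|\tilde\rho\|_2^{2/5}\,.
\end{equation}

\smallskip\noindent
\emph{Step 2: rough bounds.} Fix $0<\nu\le10^{-4}$. Let $I=[-T,\tau_1]\subset[-T,T]$
be such that
\begin{equation}\label{eq:solong}
Q:=\|R^{1/2}\psi\|_{L^4(I\times\R^3)}=\Big(\int_I\|\tilde\rho\|_2^2\,d\mm\Big)^{1/4}
\le L^\nu\,.
\end{equation}
The bounds below hold on $I$, uniformly in $\tau_1$. Put
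$A=\|R\kappa\|_{L^2(I,d\mm)}$. By \eqref{eq:sob},
\begin{equation}\label{eq:A}
\int_I\kappa\,d\tau\preceq A\,,\qquad\int_IP\,d\tau\preceq AQ^{4/5}\,,\qquad
A\preceq L^{2\nu}\,.
\end{equation}
We also have $\int_IR^{1/2}\|\psi\|_4^2\,d\tau\preceq L^{2\nu}\ll L^{1/2}$, so
\eqref{eq:tame1} shows that \eqref{eq:T2} holds. From \eqref{eq:comm} and
\eqref{eq:A}, $\|\nabla w\|_2\preceq L^{3\nu}$. Integrating \eqref{eq:mult} with
$p=2$ and $M=L^{1/10}$, we get $\||w|-|w_0|\|_2\preceq L^{2\nu-1/25}$. Thus
\begin{equation}\label{eq:modulus}
\||w|-|f|\|_2\lesssim L^{-1/30}\,.
\end{equation}

\smallskip\noindent
\emph{Step 3: comparison with the classical density.} Let $M_0=L^{1/100}$. For
$|\xi|\lesssim M_0/R$, the right hand side of \eqref{eq:twopoint} is
$\O(L^{-1/30})$. For the higher frequencies we use \eqref{eq:solong} and
Lemma~\ref{lem:mu}. This gives
$$\|\tilde\rho-\tilde\mu\|_{L^2(I,d\mm;\dot H^{-1/10})}\preceq
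M_0^{3/2}L^{-1/30}+M_0^{-1/10}L^{2\nu}+M_0^{-1/20}\lesssim L^{-1/2000}\,.$$
By Lemma~\ref{lem:mu} again, for every interval $I'\subset I$ and $\e$ small,
\begin{equation}\label{eq:kappa}
A\preceq1\,,\qquad\int_{I'}\kappa\,d\tau\le C(f,\lambda)\,(1+\mm(I'))\,.
\end{equation}
In particular $\int_IP\,d\tau\preceq L^{4\nu/5}$. Since $\|w_0\|_2=\|f\|_2$,
\eqref{eq:T3} yields
$$\|\zeta w_0\|_2^2=\|\zeta f\|_2^2-\int(1-\zeta^2)(|w_0|^2-\rho_0)\lesssim L^{C\eta-1}\,.$$
Energy estimates and \eqref{eq:comm} now give
\begin{equation}\label{eq:H1}
\|\nabla w\|_2+L^{1/2}\|\zeta w\|_2\lesssim L^{C\eta+4\nu/5}\,.
\end{equation}

\smallskip\noindent
\emph{Step 4: the $L^\infty$ bound and the end of the bootstrap.} The set
$\{R\le L^{1+4\eta}\}$ has $\mm$-measure $8\eta\ln L$. By \eqref{eq:kappa} and the
Gronwall lemma, $\|w\|_\infty$ grows there by a factor $\O(L^{C\eta})$ at most.
For $R\ge L^{1+4\eta}$, we use \eqref{eq:mult} with $M=L^\eta$, and \eqref{eq:bern}:
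$$\|\d_\tau|w|\|_\infty\lesssim\big(L^{-2\eta/5}\kappa+L^{1+3\eta}R^{-2}\big)
(1+\|w\|_\infty)\,.$$
The integral of the coefficient over this region tends to zero. Hence
$\|w\|_\infty\lesssim L^{C\eta}$ on $I$. With \eqref{eq:comm} and \eqref{eq:H1},
$$\int_I\|\d_\tau w\|_X\,d\tau\lesssim\int_I\big(\kappa\|w\|_X+L^{C\eta}P\big)d\tau
\lesssim L^{C\eta+4\nu/5}\,.$$
Write $w(\tau)=w_0+\int_{-T}^\tau\d_\tau w$. Lemma~\ref{lem:L4}, the observation
which follows it, and Minkowski's inequality yield $Q\lesssim L^{C\eta+4\nu/5}$.
If $\eta$ is small compared with $\nu$, this improves \eqref{eq:solong} for small
$\e$. By continuity, we can take $I=[-T,T]$. Since $\nu$ and $\eta$ are
arbitrarily small, $Q\preceq1$ and \eqref{eq:T1} holds.

\smallskip\noindent
\emph{Step 5: variation of the modulus.} For real $\varphi\in\Sch$,
\begin{equation}\label{eq:flux}
\frac d{d\tau}\int\varphi|w|^2=\vartheta\,\langle\psi,i[W,\varphi(D)]\psi\rangle\,.
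\end{equation}
Write $W=\sum W_N$, where $W_N=(\chi_0(RD/N)-\chi_0(2RD/N))W$ and
$N\in2^{\mathbb Z}M_0$. We claim that, with $\Lambda=N/R$,
\begin{equation}\label{eq:claim}
|\langle\psi,[W_N,\varphi(D)]\psi\rangle|\lesssim
\|\nabla\varphi\|_2\,\|w\|_\infty\,\Lambda\|W_N\|_5\,\|\psi\|_{10/3}\,.
\end{equation}
Split $\varphi=\varphi_1+\varphi_2$, where $\widehat\varphi_1$ is the restriction
of $\widehat\varphi$ to the ball of radius $1/\Lambda$. For $\varphi_2$, the claim
follows from $\|\varphi_2(D)\psi\|_2\le\Lambda\|\nabla\varphi\|_2\|w\|_\infty$.
The function $\varphi_1$ is entire, so
$$[W_N,\varphi_1(D)]\psi=\sum_{\alpha\ne0}\frac1{\alpha!}
(\d^\alpha\varphi_1)(D)\big(\psi\,(-D)^\alpha W_N\big)\,.$$
We move $(\d^\alpha\varphi_1)(D)$ to the other side of the scalar product. The
bounds $\|\d^\alpha\varphi_1\|_2\le\Lambda^{1-|\alpha|}\|\nabla\varphi\|_2$ and
$\|D^\alpha W_N\|_5\le(C\Lambda)^{|\alpha|}\|W_N\|_5$ then give \eqref{eq:claim}.

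As in \eqref{eq:sob}, $\Lambda\|W_N\|_5\lesssim
R^{-7/5}\min(N^{-1/10}\|\tilde\rho\|_2,N^{7/5})$. So the time integral of
\eqref{eq:claim} is
$$\preceq L^{-1}\min(N^{-1/10},N^{7/5})\|\nabla\varphi\|_2\,.$$
Summing over $N$ and recalling \eqref{eq:modulus}, we obtain \eqref{eq:T3}. Thus
$a(\tau)$ is of type $\lambda$.

\smallskip\noindent
\emph{Step 6: the limits.} From now on $M=M_0$. By Step 5, the contribution of
$W_\sharp$ to $|w(T)|^2-|w_0|^2$ is $o(1/L)$ in $\dot H^{-1}$. The contribution of
$W_\flat$ to \eqref{eq:flux} is $\vartheta\int\nabla\varphi\cdot J$, with
$$J(y)=-(2\pi)^{-3/2}\int_0^1\!\!\int i\xi\,\widehat W_\flat(\xi)\,
\overline{\widehat\psi}(y+\theta\xi)\,\widehat\psi(y-(1-\theta)\xi)\,d\xi\,d\theta\,.$$
By \eqref{eq:twopoint},
$$\|J+\rho_0\,(\nabla K_\flat\ast\mu)(\nabla S)\|_1\lesssim M_0^2R^{-2}L^{-1/30}\,,$$
and the time integral of this bound is $o(1/L)$. Now
$|\nabla K_\sharp(x)|\lesssim|x|^{-2}\langle M_0x/R\rangle^{-1}$. We put
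$\tau=L\sigma$ and apply dominated convergence, which \eqref{eq:finite} allows.
Since
$$-\int_\R\nabla K\big(\sigma(y-z)+\lambda\nabla V(y)-\lambda\nabla V(z)\big)d\sigma
=\frac{2\,b(y,z)}{\lambda|y-z|\,|b(y,z)|^2}\,,$$
we find $L\int_{-T}^T\vartheta J\,d\tau\to\rho_0F/\lambda$ in $L^1$. Convolution
with $\nabla K$ maps $L^1$ to $L^1_{\rm loc}$, and convolution with $K$ maps
$\dot H^{-1}$ to $L^6$. This proves \eqref{eq:deflection}.

Finally, \eqref{eq:mult} shows that \eqref{eq:layer} holds with
$\int_{-T}^\tau W_\flat(\tau',\nabla S)\,d\tau'$ in place of $\Gamma$. By
\eqref{eq:twopoint}, $\|W_\flat-K_\flat\ast\mu\|_\infty\lesssim M_0L^{-1/30}/R$.
Since $|K_\sharp(x)|\lesssim RM_0^{-1}|x|^{-2}$, Lemma~\ref{lem:mu} gives
$$\int_{-T}^T\iint|K_\sharp(x-x')|\,d\mu(x)\,d\mu(x')\,d\tau\preceq M_0^{-1}\,.$$
The two phases thus differ by $o(1)$ in $L^1(\rho_0\,dy)$, uniformly in $\tau$.
As $|w_0|\to|f|$ in $L^2$, \eqref{eq:layer} follows.
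\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Let $a_j^\pm$ be the value of $a$ at $\tau=\pm T$ near the focus
$t=(j-\frac12)\pi$, and let $a_0^+=f$, which is of type $0$. We have
$$\ash\frac1{\e T}=\ln\frac2{\e T}+o(1)=L+\O(\ln L)\,.$$
By induction, Propositions~\ref{prop:outer} and \ref{prop:inner} show that
$a_j^\pm$ is of type $2j-1$ for $j\ge1$. They also give point (2). Point (3)
follows from \eqref{eq:heis}, from \eqref{eq:twopoint} at $\tau=0$, and from
L\'evy's continuity theorem.

By \eqref{eq:outer} and \eqref{eq:deflection},
\begin{equation}\label{eq:potential}
L\big(K\ast|a_k^+|^2-V\big)\Tend\sum_{j=1}^k\frac{V_1}{2j-1}
\quad\text{in }L^1_{\rm loc}\,.
\end{equation}
The $\tau'$-integral in $\Gamma(T)$ is elementary. Since
$|\nabla V(y)-\nabla V(z)|\lesssim|y-z|$, it equals
$$\frac2{|y-z|}\Big(\ln\frac{2T|y-z|}{|\lambda|L\,|b(y,z)|}+\O(L/T)\Big)\,,$$
uniformly in $(y,z)$. On $\{f\ne0\}$, the $j$-th crossing therefore produces the phase
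$$\Gamma(T)=2V\ln\frac{2T}{(2j-1)L}+\Theta+o(1)\,.$$

Let $t\in I_k^\e$, so that $|s|\le1/T$. In the regions $|s|\le1/T$ met before the
time $t$, the total increment of $\ell$ is $2k\ln(2/(\e T))+l(t)+o(1)$. The part
which comes after the $j$-th focus is $(2(k-j)+1)L+l(t)+\O(\ln L)$. We insert
\eqref{eq:potential} in \eqref{eq:outer} and add all the phases. The number $T$
cancels, and we obtain $\|v-fe^{ig_k^\e(t)}\|_2\to0$, uniformly for $t\in I_k^\e$.
Since $u^\e=\V v$, this is point (1).\qed

\section{Radial data and Wigner measures}\label{sec:radial}

For radial $f$, the matrix $V''$ has a double eigenvalue everywhere, and (H)
fails. The density nevertheless behaves as in Theorem~\ref{theo:main}.

\begin{theo}\label{theo:radial}
Let $f\in\Sigma$ be radial. Assume that for every $c\in\R$,
\begin{equation}\label{eq:noflat}
f=0\quad\text{almost everywhere on }\{y:\nabla V(y)=cy\}\,.
\end{equation}
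For every $t\ge0$ with $\cos t\ne0$, the density $|u^\e(t)|^2$ converges narrowly
to $|\cos t|^{-3}\rho_0(x/\cos t)$. At the focuses, point $(3)$ of
Theorem~\ref{theo:main} holds.
\end{theo}
\begin{rema*}
Almost everywhere on the set in \eqref{eq:noflat}, we have
$-4\pi\rho_0=\Delta V=3c$. So \eqref{eq:noflat} holds whenever the positive level
sets of $|f|$ have measure zero, for instance for Gaussians.
\end{rema*}

The map $\phi\mapsto\sqrt{2\pi}\,x\phi(|x|)$ is an isometry from radial functions
on $\R^3$ onto odd functions on $\R$. It intertwines the Laplacians and, up to a
constant factor, the Fourier transforms. We keep the names $f,a,v$ for the images,
and we call $\phi$ the image of $\psi$. Potentials become even functions on $\R$.
By Newton's theorem, the potential $W$ generated by $\phi$ satisfies
\begin{equation}\label{eq:newton}
W'(x)=-\frac x{|x|^3}\int_{-|x|}^{|x|}|\phi|^2\,.
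\end{equation}

Let $h=1/L$. We use the Weyl quantization $\Op(\varphi)=\varphi^w(y,ih\d_y)$ of
symbols $\varphi(y,q)$, and the associated Wigner measures \cite{GMMP}. Set
$$\nu_\lambda=|f(y)|^2dy\otimes\delta_{q=\lambda V'(y)}\,.$$
Every Wigner measure below has mass at most $\|f\|_2^2$. Its marginals are
dominated by the weak limits of the two corresponding densities. If it equals
$\nu_\lambda$, these densities thus converge narrowly to the marginals of
$\nu_\lambda$.

\begin{lem}\label{lem:radout}
Let $s_0\le s_1$ be $o(h)$, let $\ell$ be as in Proposition~\ref{prop:outer}, and
assume $h\ell(s_1)\to\ell_0$. If $a_{\mid s=s_0}$ has Wigner measure
$\nu_\lambda$, then $a_{\mid s=s_1}$ and $v(s_1)$ have Wigner measure
$\nu_{\lambda+\ell_0}$.
\end{lem}
\begin{proof}
Take $\varphi$ whose Fourier transform in $q$ belongs to
$C_c^\infty(\{y\ne0\}\times\R)$. The kernel of $\Op(\varphi)$ is supported in
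$|y-y'|\lesssim h$, away from the origin. We have $[\Delta,\Op(\varphi)]=\O(1/h)$.
So $a$ and $v$ have the same Wigner measures on $[s_0,s_1]$, and the Laplacian
contributes $o(1)$ to the variation of $\langle v,\Op(\varphi)v\rangle$.

Let $W$ be the potential generated by $v$. For
$\varphi=\varphi_1(y)\chi(q/N)$ with $\chi(0)=1$, \eqref{eq:newton} and Schur's
lemma give $[W,\Op(\varphi)]=\O(h/N)$. Let $N\to\infty$. For any
$s^\e\in[s_0,s_1]$, the Wigner measures of $v(s^\e)$ then have the $y$-marginal
$|f|^2dy$ on $\{y\ne0\}$. By conservation of mass, $|v(s^\e)|^2\to|f|^2$ narrowly.
Hence $W'\to V'$ locally uniformly on $\{y\ne0\}$, uniformly in $s$, and
$$h^{-1}i[W,\Op(\varphi)]=\Op(V'\d_q\varphi)+o(1)$$
in operator norm. As a function of $\theta=h\ell(s)$, every limit measure solves
$\d_\theta\nu+V'(y)\d_q\nu=0$ on $\{y\ne0\}$. The solution is $\nu_{\lambda+\theta}$.
\end{proof}

\begin{lem}\label{lem:radin}
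Let $\lambda>0$. Assume that $a_{\mid\tau=L\sigma^\e}$ has Wigner measure
$\nu_\lambda$ whenever $-L\le\sigma^\e\to-\infty$. Then the same is true of
$a_{\mid\tau=L\sigma}$ for every $\sigma\in\R$.
\end{lem}
\begin{proof}
Conservation of energy gives $\|\psi\|_{H^1}\lesssim1$. We use the Morawetz
identity (see \cite{LS}) for \eqref{eq:psi}, with the weight
$\beta=(N^2+|x|^2)^{1/2}$, $N>0$:
$$\frac d{d\tau}\operatorname{Im}\int\overline\psi\,\nabla\beta\cdot\nabla\psi
=\int\Big(\beta''\nabla\psi\cdot\nabla\overline\psi-\tfrac14|\psi|^2\Delta^2\beta
-\vartheta|\psi|^2\nabla\beta\cdot\nabla W\Big)\,.$$
Here $-\Delta^2\beta=15N^4\beta^{-7}$. All three terms are nonnegative, the last
one by \eqref{eq:newton}. We integrate over $|\tau|\le L^2$, use Hardy's inequality,
and let $N\to0$ in the last term. This gives
\begin{equation}\label{eq:mor}
\iint_{|x|<N}\Big(\frac{|\phi'|^2}N+\frac{|\phi|^2}{N^3}\Big)dx\,d\tau
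+\iint|W'||\phi|^2dx\,d\tau\lesssim1\,,
\end{equation}
uniformly in $N$. Thus the functions
$$n(\tau)=\int\big(|W'||\phi|^2+\langle x\rangle^{-3/2}|\phi'|^2\big)dx\,,\qquad
m(\tau)=\int\langle x\rangle^{-4}|\phi|^2dx$$
are bounded in $L^1(d\tau)$. The function $m$ is uniformly Lipschitz. For each
$c>0$, the set $\{m>c\}$ is therefore covered by a bounded number of unit
intervals. So, along a subsequence, the image of $m^{1/16}n\,d\tau$ under
$\tau\mapsto\sigma=\tau/L$ converges to a measure carried by a countable set $Z$.

For $\varphi\in C_c^\infty(\{y\ne0\})$, write
$$E_\varphi(\tau):=\langle a,\Op(\varphi)a\rangle=\langle\phi,DBD\phi\rangle\,.$$
Here $B$ has the Weyl symbol $y^{-2}\varphi(y,hx-\sigma y)$, where $y$ is dual to
$x$. For bounded $\sigma$, its kernel is $\O(\langle x-x'\rangle^{-10})$. Since
$|\phi|^2\lesssim|x|$, \eqref{eq:newton} gives
$|W'|\lesssim\min(1,x^{-2},m\langle x\rangle^4x^{-2})$. Hence
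$$\int_{x_0-1}^{x_0+1}|W'|\lesssim m^{1/8}\langle x_0\rangle^{-3/2}\,,\qquad
|\langle\phi',[W,B]\phi'\rangle|+\int|W'||B\phi'|^2\lesssim m^{1/8}n\,.$$
Now $[W,DBD]=D[W,B]D+iW'BD+iDBW'$. By the Cauchy--Schwarz inequality,
$|E_\varphi'|\lesssim m^{1/16}n$. By Helly's theorem, we may assume that
$E_\varphi(L\sigma)\to\int\varphi\,d\nu^\sigma$ for all $\sigma$ and $\varphi$,
where $\nu^\sigma$ is a measure on $\{y\ne0\}$. The $\sigma$-derivative of this
limit is a measure carried by $Z$.

Let $\varsigma(y,q)=-q/y$ be the time at which a ray meets the origin. If
$\varsigma\ne\sigma$ on $\operatorname{supp}\varphi$, the kernel of $DBD$ is
supported in $|x+x'|\gtrsim L$, and $E'_\varphi=\O(L^{-2})$, locally uniformly in
$\sigma$. So there are measures $\nu^\pm$ such that $\nu^\sigma=\nu^-$ on
$\{\varsigma>\sigma\}$ and $\nu^\sigma=\nu^+$ on $\{\varsigma<\sigma\}$. By the
assumption and a diagonal argument, $\nu^-=\nu_\lambda$. Taking $N=cL$ in
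\eqref{eq:mor}, we get
$$\iint_{|q+\sigma y|<c}y^2\,d\nu^\sigma d\sigma\lesssim c\,,$$
so $\nu^\sigma(\{\varsigma=\sigma\})=0$ for almost every $\sigma$. The derivative
of $\int\varphi\,d\nu^\sigma$ is therefore the image of $\varphi(\nu^+-\nu^-)$
under $\varsigma$. It follows that $\nu^+=\nu_\lambda$ outside $\varsigma^{-1}(Z)$.

By \eqref{eq:noflat}, $\nu_\lambda$ gives no mass to a level set of $\varsigma$.
Hence $\nu^+\ge\nu_\lambda$, and $\nu^\sigma\ge\nu_\lambda$ for every $\sigma$.
Comparing the masses gives equality. The limit does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:radial}]
The initial Wigner measure is $\nu_0$. If $h^2\le|s|\le h$, then
$h\ash(|s|/\e)\to1$. So Lemma~\ref{lem:radout} gives the assumption of
Lemma~\ref{lem:radin} at the first focus, with $\lambda=1$. By a diagonal
argument, the conclusion of Lemma~\ref{lem:radin} also holds at $\tau=L\sigma^\e$
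for some $\sigma^\e\to+\infty$ with $\sigma^\e\le L$. We start
Lemma~\ref{lem:radout} again from there, and iterate. The Wigner measure is
$\nu_{2k}$ for fixed $t$ with $|t-k\pi|<\pi/2$, and $\nu_{2k+1}$ at
$t=\pi/2+k\pi$. In the first case, take the $y$-marginal and use $u^\e=\V v$. In
the second case, take the $q$-marginal and use \eqref{eq:heis}.
\end{proof}

\section{Genericity and discussion}\label{sec:discussion}

\subsection{Assumption (H) is generic}

\begin{prop}\label{prop:generic}
Let $f\in\Sch(\R^3)$, $f\ne0$. There exist real functions
$\chi_1,\dots,\chi_p\in C_c^\infty$ and $m>0$ with the following property. For
almost every small $c\in\R^p$, the datum $f_c=f\,(1+\sum c_j\chi_j)^{1/2}$
satisfies $\dd\gtrsim\langle y\rangle^{-m}$, and hence {\rm(H)}.
\end{prop}
In particular, the condition that $\dd>0$ on a given compact set with nonempty
interior is open and dense among the smooth data supported in that set.

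\begin{proof}
After a translation, $f$ does not vanish on a ball $3B$ centered at $0$. We use
two families of potentials $U_j$. The first consists of the functions $\chi P$,
where $\chi\in C_c^\infty(3B)$ equals $1$ on $2B$, and $P$ runs through a basis of
the harmonic polynomials of degree $\le3$. The second consists of finitely many
derivatives of $K\ast\chi_B$, where $\chi_B\in C_c^\infty(B)$ is radial with
integral $1$. Note that $K\ast\chi_B=K$ outside $B$. With
$\chi_j=-\Delta U_j/(4\pi|f|^2)$, the potential of $f_c$ is $V+\sum c_jU_j$.

Let $\mathcal H$ be the space of the possible derivatives of orders $2$ and $3$ of
a harmonic function at a point. At $y\in2B$, the first family spans $\mathcal H$.
At $y\ne0$, the functions $\d^\alpha K$ span $\mathcal H$. Otherwise there would
be a harmonic polynomial $P\ne0$ such that $P(\d)K$ vanishes to infinite order at
$y$. It would then vanish on $\R^3\setminus\{0\}$, and $P(i\xi)/|\xi|^2$ would be a
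polynomial, which is impossible. By compactness and homogeneity, finitely many
$\alpha$ suffice. Thus at every $y$, one of the two families maps onto
$\mathcal H$, with a right inverse of norm $\O(\langle y\rangle^{m_0})$.

Suppose that $\dd(y)\le\delta$ for $f_c$, at some $|y|\le N$. Then either the five
components of the traceless Hessian are $\O(\delta)$ at $y$, or the seven quantities
$$V_{12},\ V_{13},\ V_{23},\ V_{11}-V_{22},\ V_{112},\ V_{122},\ V_{123}$$
are $\O(\delta)$ in some basis. In each case these are independent linear forms on
$\mathcal H$. They remain $\O(\delta)$ if we move the point and the basis to
$\delta$-nets, which have $\O(N^3\delta^{-3})$ and $\O(\delta^{-3})$ elements. The
set of such $c$ therefore has measure
$$\lesssim N^{3+7m_0}(\delta^{5-3}+\delta^{7-6})\,.$$
Take $\delta=N^{-4-7m_0}$ with $N$ dyadic, and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Logarithmic initial phases}

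The datum $fe^{-i\lambda_0LV}$ is of type $\lambda_0$. If $\lambda_0$ is not a
negative odd integer, Propositions~\ref{prop:outer} and \ref{prop:inner} apply at
the $j$-th focus with $\lambda=\lambda_0+2j-1$, and every crossing is again a phase
shift. The corrected datum of \cite[\S6.1]{CMS} corresponds to $\lambda_0=-1$.
Under (H), a change of the modulus at a focus is thus possible only for such
exceptional values of $\lambda_0$. We do not treat these values.

\subsection{Degenerate data}

Our results do not cover every $f\in\Sigma$, and for radial data we do not
identify the phase. Some assumption is needed for the formula of
Theorem~\ref{theo:main} to make sense. If $f$ is radial and $|f|$ is a positive
constant on a ball centered at the origin, then $b=0$ on that ball and $\Theta$ is
infinite. All the rays issued from the ball still meet at one point, and
\eqref{eq:noflat} fails too. The behavior of such data remains open.

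\end{document}
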